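\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathsf g}
\newcommand{\one}{\mathbf 1}
\newcommand{\ngl}{\mathrm{negl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Phase transition in spiked random tensors:\\ any number of spikes and the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}
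\maketitle

\begin{abstract}
Let a symmetric Gaussian $p$-tensor of size $N$, $p\ge3$, be perturbed by $k$ independent rank-one spikes with centered bounded priors. We find the asymptotic total variation distance between the spiked and unspiked tensors, with no restriction on $k=k(N)$ or on the signal-to-noise ratios (SNRs). This gives explicit necessary and sufficient conditions for detection to be possible, and for it to be impossible. One supercritical spike is always detectable, as conjectured by Chen, Handschy and Lerman. The number of subcritical spikes that can be hidden is determined for every prior. For odd $p$ and symmetric priors it is $o(N^{(p-2)/2})$, the square of their bound. We also resolve the transition itself, which has width $N^{-1/2}$. For $k$ Rademacher spikes at the critical SNR the distance tends to $1-2^{-k}$, and the normalized partition function of the critical Ising pure $p$-spin model tends to $1/2$.
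\end{abstract}

\tableofcontents

\section{Introduction}

We ask for the smallest asymptotic error with which a sum of random rank-one tensors can be detected in Gaussian noise. The matrix case shows what an answer may look like. For a Wigner matrix with one spike, El Alaoui-Krzakala-Jordan \cite{AKJ} proved that the log-likelihood ratio is asymptotically Gaussian below the reconstruction threshold, and this gives the optimal error there.

For tensors of order $p\ge3$ the transition is abrupt. Chen-Handschy-Lerman \cite{CHL} compared a symmetric Gaussian tensor $W$ with
\begin{equation}\label{model}
T_k=W+\sum_{r=1}^kS_r,\qquad S_r=\beta_rN^{-(p-1)/2}u(r)^{\otimes p},
\end{equation}
where the vectors $u(r)$ are independent and have i.i.d.\ entries. They showed that each prior has a threshold $\beta_c$ with the following property. For fixed $k$, detection is impossible if every $\beta_r$ is strictly below its threshold, and possible if some $\beta_r$ is strictly above it. For a common prior they extended this to $k=o(N^{(p-2)/4})$, with additional hypotheses in the supercritical case. This leaves three questions. How large may $k$ really be? Does one supercritical spike always suffice, as conjectured in \cite[Remark 2.3]{CHL}? What happens at the threshold?

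We answer them by one formula for $d_{TV}(W,T_k)$, valid for all $k$ and all SNRs. It shows that there are two mechanisms of detection and that they act independently. An individual spike may become visible, which near $\beta_c$ happens with a probability that we compute. Or many invisible spikes may together change the mean and covariance of the tensor.

\section{Main Results}

\subsection{Settings and Definitions}

Fix $p\ge3$. Write $A\cdot A'$ for the Euclidean inner product of tensors and $|A|$ for the norm. As in \cite{CHL}, $W$ is the symmetrization of an array of i.i.d.\ standard Gaussians. Its law $\nu$ is the standard Gaussian measure on symmetric $p$-tensors. A \emph{prior} is a centered probability measure on $\mathbb R$ with bounded support and variance one; the last condition only rescales $\beta$. Detection is \emph{impossible} if $d_{TV}(W,T_k)\to0$ and \emph{possible} if $d_{TV}(W,T_k)\to1$. We write $\g$ for a standard Gaussian variable and $\Phi$ for its distribution function, and set
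\[
\lambda=N^{-(p-2)/2},\qquad \xi(q)=q^p,\qquad\theta(q)=(p-1)q^p .
\]

For a prior $\mu$, let $y_t=ta+B(t)$, where $a\sim\mu$ and $B$ is an independent Brownian motion. Define
\[
\ell(t)=\log\int e^{a'y_t-ta'^2/2}\mu(da'),\qquad\psi(t)=\E\ell(t),\qquad
\vp_b(q)=\psi(b\xi'(q))-\tfrac b2\theta(q).
\]
It is standard that $2\psi'(t)=\E(\E[a|y_t])^2$. This increases strictly from $0$ to $1$ \cite[Lemma 6.1]{CHL}, so $\psi$ is strictly convex. Also $\psi(t)\le\log\iint e^{taa'}\mu(da)\mu(da')\le Ct^2$. Finally, $\psi$ is analytic on $(0,\infty)$: for real $y$ and small $|\mathrm{Im}\,t|$, the numbers $e^{a'y-ta'^2/2}$ lie in a fixed sector of the right half-plane, so the logarithm of their average is holomorphic in $t$ and is $O(1+|y|)$.

Thus $\vp_b$ is negative for small $q>0$, decreases on $[1,\infty)$, and is positive at $q=1$ for large $b$. Hence
\[
b_c=\beta_c^2=\max\{b:\vp_b\le0\text{ on }[0,\infty)\}
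\]
is positive and finite. This is the threshold of \cite[Theorem 2.2]{CHL}, whose function $\Gamma_\beta$ equals $2\beta^{-2}\vp_{\beta^2}$. By compactness and analyticity,
\[
Q=\{q>0:\vp_{b_c}(q)=0\}=\{q_1<\dots<q_n\}\subset(0,1)
\]
is nonempty and finite. For the Rademacher prior, $n=1$ by Zhou \cite{Zhou}; see also Pei \cite{Pei}. We use this last fact only in examples.

\subsection{Results for a Single Spike}

Let $S(\s)=\beta N^{-(p-1)/2}\s^{\otimes p}$ and $S=S(u)$, where $u\sim\mu^{\otimes N}$. The density of $W+S$ with respect to $\nu$ is
\[
L(T)=\int e^{T\cdot S(\s)-|S(\s)|^2/2}\mu^{\otimes N}(d\s).
\]
We define the probability that the spike is visible by
\[
\rho_N(\beta)=\rho_N(\beta,\mu)=\p\bigl(\log L(W+S)>N^{1/4}\bigr).
\]
Let $\zeta=(\zeta_j)_{j\le n}$ be a centered Gaussian vector with covariance
\[
\Sigma_{jl}=\mathrm{Cov}\bigl(\ell(b_c\xi'(q_j)),\ell(b_c\xi'(q_l))\bigr)-b_c\theta(\min(q_j,q_l)).
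\]
We will prove that $\Sigma$ is positive semi-definite and that $\Sigma_{jj}>0$. Set
\[
\rho(x)=\p\Bigl(\max_j(\zeta_j+\beta_cq_j^px)>0\Bigr),\qquad
\kappa_j=\frac{\beta_cq_j^p}{\sqrt{\Sigma_{jj}}},\qquad\kappa(\mu)=\min_j\kappa_j .
\]
When $n=1$, simply $\rho(x)=\Phi(\kappa_1x)$.

\begin{theorem}\label{single}
Write $x=\sqrt N(\beta-\beta_c)$ and $x_*=(\log N)^{2/3}$. The following hold uniformly in the stated ranges.
\begin{itemize}
\item[$(i)$] For $\beta>0$, $\rho_N(\beta)=\rho(x)+o(1)$.
\item[$(ii)$] For $-x_*\le x\le0$, $(1-o(1))\max_j\Phi(\kappa_jx)\le\rho_N(\beta)\le(1+o(1))\sum_j\Phi(\kappa_jx)$.
\item[$(iii)$] For $x<-x_*$, $\rho_N(\beta)=o(\beta^2\lambda)$.
\end{itemize}
\end{theorem}

\subsection{Results for Multiple Spikes}

In \eqref{model}, let $u(r)\sim\mu_r^{\otimes N}$, where the $\mu_r$ belong to a fixed finite family of priors. The number $k$, the choice of the $\mu_r$, and the SNRs $\beta_r>0$ may depend on $N$ arbitrarily. Put
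\[
\Pi_N=\prod_{r=1}^k\bigl(1-\rho_N(\beta_r,\mu_r)\bigr),\qquad
v_N=\Bigl|\sum_{r=1}^k\E S_r\Bigr|^2+\frac{(2p-1)!!}{2}\Bigl(\lambda\sum_{r=1}^k\beta_r^2\Bigr)^2 .
\]

\begin{theorem}\label{main}
As $N\to\infty$,
\begin{equation}\label{formula}
d_{TV}(W,T_k)=1-\E\min\bigl\{1,\Pi_N\,e^{\sqrt{v_N}\,\g-v_N/2}\bigr\}+o(1).
\end{equation}
If $\Pi_N\to\Pi$ and $v_N\to v<\infty$, then the likelihood ratio of $T_k$ to $W$, evaluated at $W$, converges in law to $\Pi e^{\sqrt v\,\g-v/2}$.
\end{theorem}

The two theorems give explicit criteria. Let $x_r=\sqrt N(\beta_r-\beta_c(\mu_r))$ and
\[
H_N=-\sum_{r:\,x_r\ge-x_*}\log\Phi\bigl(-\kappa(\mu_r)x_r\bigr).
\]

\begin{cor}\label{criterion}
Detection is impossible if and only if $v_N+H_N\to0$. It is possible if and only if $v_N+H_N\to\infty$. In particular, it is possible whenever $\max_rx_r\to\infty$.
\end{cor}

The last sentence proves the conjecture in \cite[Remark 2.3]{CHL}. For identical spikes, let $d$ be the least integer in $[2,p]$ that has the parity of $p$ and satisfies $\int a^d\mu(da)\ne0$. If there is none, let $d=p$. Set $k_*=N^{(p+d-4)/4}$.

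\begin{cor}\label{equal}
Let $\mu_r=\mu$ and $\beta_r=\beta$ for all $r$.
\begin{itemize}
\item[$(i)$] For fixed $\beta<\beta_c$, $d_{TV}(W,T_k)=2\Phi(\sqrt{v_N}/2)-1+o(1)$ and $v_N\asymp(k/k_*)^2$. So detection is impossible exactly when $k/k_*\to0$, and possible exactly when $k/k_*\to\infty$.
\item[$(ii)$] For fixed $k,x$ and $\beta=\beta_c+x/\sqrt N$, $d_{TV}(W,T_k)\to1-(1-\rho(x))^k$.
\item[$(iii)$] Let $k\to\infty$, $k=o(k_*)$ and $\beta=\beta_c-y\sqrt{(\log k)/N}$. Detection is possible for $y<\sqrt2/\kappa(\mu)$ and impossible for $y\ge\sqrt2/\kappa(\mu)$.
\end{itemize}
\end{cor}

The exponent $(p-2)/4$ of \cite{CHL} is therefore sharp for even $p$ and is never sharp for odd $p$. For odd $p$ and symmetric $\mu$ the correct exponent is $(p-2)/2$. If $n=1$, the limit in $(ii)$ at $\beta=\beta_c$ is $1-2^{-k}$, and Theorem \ref{main} gives $L(W)\to1/2$ in probability. For the Rademacher prior, $L(W)$ is the partition function of the Ising pure $p$-spin model divided by its mean.

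\begin{remark}
We keep the boundedness assumption of \cite{CHL}. If several $\kappa_j$ are minimal, Theorem \ref{single}$(ii)$ evaluates the tail of $\rho_N$ only up to a factor of at most $n$. Theorem \ref{main} and both corollaries hold in that case as well.
\end{remark}

\subsection{Previous Results}

\noindent{\bf Thresholds.} The model is due to Montanari-Richard \cite{MR}. Perry-Wein-Bandeira \cite{PWB} bounded the detection threshold. It was located by Chen \cite{Chen} for the Rademacher prior, by Jagannath-Lopatto-Miolane \cite{JLM} for the spherical prior, and in \cite{CHL}, the closest work to ours, for bounded product priors. The limiting mutual information was found by Lesieur et al.\ \cite{LMLKZ}; see Chen-Mourrat-Xia \cite{CMX} for a general version with side information.

\noindent{\bf Critical behavior.} The limit $1/2$ is known for the random energy model, by Bovier-Kurkova-L\"owe \cite{BKL}. Narang-Perkins-Wee \cite{NPW} relate that model to the detection of planted stars. Du-Huang \cite{DH} study the Sherrington-Kirkpatrick model at its critical temperature. In a random graph model, Lin-Lu \cite{LL} find a log-normal likelihood ratio below a tensor threshold and strong detection above it, leaving the window open.

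\noindent{\bf Many spikes.} De-Kunisky \cite{DK} study when a sum of i.i.d.\ rank-one tensors, with or without added noise, can be distinguished from its Gaussian limit. This is related to our Gaussian replacement step. Here that step has to hold up to $\beta_c$ and through the critical window.

\subsection{Approach}

For Theorem \ref{main} we replace the spikes one at a time, as in \cite[Lemma 4.3]{CHL}, but by Gaussian tensors with the same two moments. The error is bounded by a second moment with a noise-dependent truncation, a device used in \cite{PWB,LL}. The new point is that the visibility of a spike is asymptotically independent of $W$. Spikes therefore become visible independently, although they share the noise.

Theorem \ref{single} requires restricted free energies to precision $o(\sqrt N)$. We use Guerra's interpolation \cite{Guerra} at fixed overlap with the signal, following El Alaoui-Krzakala \cite{AK}. We let its order parameter depend on the configuration, which avoids the $\sqrt N$ loss from a union bound over overlaps. We then interpolate characteristic functions, as Guerra-Toninelli \cite{GT} did at high temperature.

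\subsection{Structure of the Paper}

Section \ref{sec3} states two propositions on the planted $p$-spin model. Section \ref{sec4} deduces the main results. Sections \ref{sec5} and \ref{sec6} prove the propositions.

\section{Planted $p$-spin Models}\label{sec3}

Constants $c,C>0$ may change from line to line and do not depend on $N$, $k$ or the SNRs. A quantity is \emph{negligible}, written $\ngl$, if it is $O(e^{-N^c})$. An event holds \emph{w.o.p.}\ (with overwhelming probability) if its complement has negligible probability. The \emph{symmetric case} is that of even $p$ and symmetric $\mu$.

Let all priors be supported in $[-M,M]$, $M\ge2$, and let $\beta_*=1+\max_\mu\beta_c(\mu)$. Write $R=R(\s,\s')=\s\cdot\s'/N$, so that $S(\s)\cdot S(\s')=\beta^2NR^p$. Write $m=R(\s,u)$ and $m'=R(\s',u)$. If $\s\in[-M,M]^N$ is fixed and $\s'\sim\mu^{\otimes N}$, Hoeffding's inequality gives
\begin{equation}\label{hoef}
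\p(|R|\ge y)\le2e^{-Ny^2/(2M^4)},\qquad \E e^{NR^2/(4M^4)}\le C.
\end{equation}
Fix $\ep_0\in(0,q_1/2)$ with $\beta_*^2\ep_0^{p-2}\le1/(8M^4)$. Define
\[
\Delta_q(y)=\xi(y)-\xi'(q)y+\theta(q),\qquad
\Lambda=1+\beta_*^2\max_{|q|,|y|\le M^2}|\Delta_q'(y)|.
\]
Then $\Delta_q(q)=0$. For even $p$, $\Delta_q\ge0$. For odd $p$ and $q\ge0$, we have $\Delta_q(y)\ge0$ when $y\ge-q$, and $\Delta_q(y)\ge y^p$ when $y\le0$.

The zeros $q_j$ have finite order. So we can fix $\gamma\in(0,1/10]$ such that, with $\delta=N^{-\gamma}$ and $N$ large,
\begin{equation}\label{gap}
\vp_{b_c}(q)\le-N^{-1/4}\quad\text{if }q\ge\ep_0\text{ and }\mathrm{dist}(q,Q)\ge\delta/2 .
\end{equation}
Put $I_j=[q_j-\delta,q_j+\delta]$ and $w_j=-\Lambda\,\mathrm{dist}(m,I_j)$. For $\beta=\beta_c+x/\sqrt N$, define
\[
\cZ_j=\int e^{(W+S)\cdot S(\s)-|S(\s)|^2/2+Nw_j}\mu^{\otimes N}(d\s),\qquad
U_j=\frac{\log\cZ_j}{\sqrt N}-\beta_cq_j^px .
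\]
The next two statements hold uniformly in $|x|\le x_*$.

\begin{prop}\label{local}
W.o.p., $\max_j\cZ_j\le L(W+S)\le2\sum_j\cZ_j+\frac12e^{N^{1/4}}$.
\end{prop}

\begin{prop}\label{fluct}
The vector $(U_j)_{j\le n}$ converges in law to $\zeta$. We have $\Sigma_{jj}>0$ and $0<\rho<1$ on $\mathbb R$. Uniformly in $y\le\Sigma_{jj}\log N$,
\[
\p(U_j>y)=(1+o(1))\,\Phi(-y/\sqrt{\Sigma_{jj}}).
\]
\end{prop}

\section{Establishing the Detection Formula}\label{sec4}

\subsection{Replacing One Spike}

Let $G$ be a Gaussian tensor with the mean and covariance of $S$, and let $L_G$ be the density of $W+G$ with respect to $\nu$. Primes denote independent copies of $u,S,G$. The noise $W$ is never copied. We abbreviate $\rho_N=\rho_N(\beta)$.

\begin{prop}\label{replace}
Uniformly in $0<\beta\le\beta_*$,
\begin{align}
\E\bigl|\p\bigl(\log L(W+S)>N^{1/4}\,\big|\,W\bigr)-\rho_N\bigr|&=o(\rho_N+\beta^2\lambda),\label{indep}\\
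\int\bigl((1-\rho_N)L_G-L\bigr)_+d\nu&=o(\rho_N+\beta^2\lambda).\label{minor}
\end{align}
\end{prop}

Call two vectors \emph{aligned} if their overlap satisfies $R^p>\ep_0^p$. Let $X=S\cdot S'$ and $P(y)=1+y+y^2/2>0$. By \eqref{hoef}, for every fixed $\s$ and $l\ge1$,
\begin{equation}\label{mom}
\|S(\s)\cdot S'\|_l\le C\beta^2\lambda\,l^{p/2},\qquad \E[e^{2X};\,u,u'\text{ not aligned}]\le C.
\end{equation}
The Gaussian variable $S(\s)\cdot G$ has the same first two moments as $S(\s)\cdot S'$. The variable $G\cdot G'$ has the same first two moments as $X$. It is a quadratic polynomial in Gaussians, so it is sub-exponential at scale $\beta^2\lambda$. Since $|e^y-P(y)|\le|y|^3(1+e^y)$,
\begin{equation}\label{taylor}
\E[|e^X-P(X)|;\text{not aligned}]+\E|e^{S\cdot G}-P(S\cdot G)|+\E|e^{G\cdot G'}-P(G\cdot G')|\le C\beta^6\lambda^3 .
\end{equation}

Fix $0<\beta_0<\min_\mu\beta_c(\mu)$ with $\beta_0^2M^{2p-4}\le1/(8M^4)$. For $\beta\le\beta_0$ the restriction to non-aligned pairs is unnecessary. Hence
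\[
\int(L-L_G)^2d\nu=\E e^X-2\E e^{S\cdot G}+\E e^{G\cdot G'}\le C\beta^6\lambda^3,
\]
and
\begin{equation}\label{smallb}
\rho_N\le4e^{-N^{1/4}}\int(L-1)^2d\nu\le C\beta^2\lambda e^{-N^{1/4}}.
\end{equation}
This proves Proposition \ref{replace} for $\beta\le\beta_0$. In the rest of this subsection, $\beta_0\le\beta\le\beta_*$.

Define the convex function, possibly identically $-\infty$,
\[
\Xi_u(T)=\log\int_{\s\text{ aligned with }u}e^{T\cdot S(\s)-|S(\s)|^2/2}\mu^{\otimes N}(d\s),
\]
and put $\Xi=\Xi_u(W+S)$, $\Xi'=\Xi_{u'}(W+S')$ and $\ep_N=\lambda N^{0.1}$. If $T$ is a function of $(u,W)$ and $y\ge0$, then w.o.p.
\begin{equation}\label{pert}
|X|\le\ep_N,\qquad\Xi_u(T+yS')\ge\Xi_u(T)-y\ep_N,\qquad\Xi_u(T+G)\le\Xi_u(T)+\ep_N .
\end{equation}
Indeed, let $\la\cdot\ra$ be the Gibbs average associated with $\Xi_u(T)$. The first increment is at least $y\la S(\s)\cdot S'\ra$, and the second is at most $\la e^{S(\s)\cdot G}-1\ra$. By Minkowski's inequality, both averages have $L^l$ norm at most $C\lambda l^{p/2}$ for $l\le N^{0.1}$. Apply Markov's inequality with $l=N^{0.1/p}$.

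\begin{lemma}\label{level}
Let $E_-=\{\Xi>-2N^{1/4}\}$ and $E_+=\{\Xi>2N^{0.47}\}$, and define $E_\pm'$ using $\Xi'$. Up to an event of negligible probability, $E_+\subset\{\log L(W+S)>N^{1/4}\}\subset E_-$. Moreover,
\[
\p(E_-)\le(1+o(1))\p(E_+)+\ngl,\qquad \p(E_-\cap E_-')\le(1+o(1))\p(E_+\cap E_+')+\ngl .
\]
\end{lemma}

\begin{proof}
The non-aligned part of $L(W+S)$ has mean $\E[e^X;\text{not aligned}]\le C$, which gives the inclusions. Now replace $W$ by $W+V$, where $V=N^{-0.52}(S+S')$. Adding $N^{-0.52}S$ raises $\Xi_u$ by at least $\beta^2\ep_0^pN^{0.48}$. By \eqref{pert}, the shift w.o.p.\ takes $E_-$ into $E_+$ and $E_-'$ into $E_+'$. Given $u,u'$, the density of $W+V$ with respect to $\nu$ is $e^{V\cdot T-|V|^2/2}$. As $|V|\le CN^{-0.02}$, this is w.o.p.\ at most $e^{N^{-0.01}}$ at $T=W+V$.
\end{proof}

Let $f(y)=(1+\exp(N^{0.01}-N^{-0.46}y))^{-1}$, $\chi=f(\log L(W+S))$ and $g(W)=\E[\chi|W]$. By Lemma \ref{level},
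\begin{equation}\label{soft}
\E\bigl|\chi-\one\{\log L(W+S)>N^{1/4}\}\bigr|=o(\rho_N)+\ngl .
\end{equation}

\begin{lemma}\label{decor}
$\mathrm{Var}\,g(W)=o(\rho_N^2)+\ngl$.
\end{lemma}

\begin{proof}
Norms are taken in $L^2(\nu)$. Let $g=\sum_ig_i$ be the Hermite expansion by degree, and let $D=\lfloor N^{0.1}\rfloor$. Since $0\le f'\le N^{-0.46}f$ and $|\nabla\log L|\le C\sqrt N$, we have $|\nabla g|\le CN^{0.04}g$. Hence
\[
\sum_{i>D}\|g_i\|^2\le\|\nabla g\|^2/D=o(\|g\|^2).
\]
Put $h=\sum_{i=1}^Dg_i$ and $\tilde h=\sum_{i=1}^Dg_i/i$. Both $\|\nabla^jh\|$ and $\|\nabla^j\tilde h\|$ are at most $D^{j/2}\|h\|$. Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E[\chi\,h(W+S)]=\int Lf(\log L)\,h\,d\nu=\int\nabla\bigl(Lf(\log L)\bigr)\cdot\nabla\tilde h\,d\nu
=\E[\tilde\chi\,S\cdot\nabla\tilde h(W+S)],
\end{equation}
where $\tilde\chi=(f+f')(\log L(W+S))\in[0,2\chi]$.

For $1\le j\le D$, \eqref{mom} gives $\|X\|_{2j}\le CN^{1-0.45p}\le N^{-1/3}$. Splitting according to whether $|X|\le\ep_N$, we get
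\[
\bigl|\E[\tilde\chi S^{\otimes j}|W]\bigr|^2=\E[\tilde\chi\tilde\chi'X^j|W]\le4N^{-j/3}\bigl(g(W)^2+\ngl\bigr).
\]
The same bound holds with $\chi$ in place of $\tilde\chi$. Expand the polynomials $h(W+S)-h(W)$ and $S\cdot\nabla\tilde h(W+S)$ in powers of $S$. Neither has a constant term. By \eqref{ibp} and the Cauchy-Schwarz inequality,
\[
\|h\|^2=\E[\chi\,h(W)]\le C\sum_{j\ge1}(DN^{-1/3})^{j/2}\,\|h\|\,(\|g\|+\ngl).
\]
Thus $\mathrm{Var}\,g=o(\|g\|^2)+\ngl$. Since $\E g=(1+o(1))\rho_N+\ngl$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{replace}]
Lemma \ref{decor} and \eqref{soft} give \eqref{indep}. For \eqref{minor}, use the pigeonhole principle to choose $y\in[N^{1/4},\frac32N^{1/4}]$ with
\[
\p(|\Xi+y|\le\ep_N)\le C\ep_NN^{-1/4}\p(E_-)=o(\lambda\rho_N)+\ngl .
\]
Let $J=\one\{\Xi>-y\}$, $J'=\one\{\Xi'>-y\}$ and $r=\E J$. By the two lemmas,
\begin{equation}\label{pair}
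r=(1+o(1))\rho_N+\ngl,\qquad \E JJ'\le(1+o(1))\|g\|^2+\ngl\le(1+o(1))\rho_N^2+\ngl .
\end{equation}
Define
\[
\tilde L(T)=\E\bigl[e^{T\cdot S-|S|^2/2};\ \Xi_u(T)\le-y\bigr]\le L(T).
\]
Write $\int\tilde L^2d\nu$ as an average over $(u,u')$. By the truncation, aligned pairs contribute at most $e^{-y}$. The other pairs contribute
\[
\E\bigl[e^X;\ \text{not aligned},\ \Xi_u(W+S+S')\le-y,\ \Xi_{u'}(W+S+S')\le-y\bigr].
\]
Likewise $\int\tilde LL_Gd\nu=\E[e^{S\cdot G};\Xi_u(W+S+G)\le-y]$. Apply \eqref{taylor}, \eqref{pert} and the choice of $y$. Up to errors $O(\lambda^3)+o(\lambda\rho_N)$,
\[
\int\tilde L^2d\nu\le\E[P(X)(1-J)(1-J')],\quad
\int\tilde LL_Gd\nu\ge\E[P(X)(1-J)],\quad\int L_G^2d\nu=\E P(X).
\]
In the middle relation we used $\E[P(S\cdot G)|u,W]=\E[P(X)|u,W]$. Therefore
\[
\int(\tilde L-(1-r)L_G)^2d\nu\le\E[P(X)(J-r)(J'-r)]+O(\lambda^3)+o(\lambda\rho_N).
\]
W.o.p.\ $P(X)=1+O(\ep_N)$. Expanding the product and using \eqref{pair}, the expectation is at most $o(\rho_N^2)+\ngl$. So $\|\tilde L-(1-r)L_G\|=o(\rho_N+\lambda)$, which implies \eqref{minor}.
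\end{proof}

\subsection{Proof of Theorem \ref{single}}

For $0<a\le1$ and an independent copy $\hat W$ of $W$, the map
\begin{equation}\label{degrade}
T\mapsto aT+\sqrt{1-a^2}\,\hat W
\end{equation}
preserves $\nu$ and multiplies all SNRs by $a$. Let $\beta\in[\beta_0,\beta_*]$ and $\beta'\ge\beta$. Apply this map with $a=\beta/\beta'$, and then test whether $\log L>2N^{1/4}$, with $L$ taken at SNR $\beta$. The test has size at most $e^{-2N^{1/4}}$. By Lemma \ref{level}, its power against SNR $\beta'$ is at least $(1-o(1))\rho_N(\beta)-\ngl$. Any test of this size has power at most $\rho_N(\beta')+e^{-N^{1/4}}$. Thus
\begin{equation}\label{mono}
\rho_N(\beta)\le(1+o(1))\rho_N(\beta')+\ngl .
\end{equation}
For $|x|\le x_*$, Proposition \ref{local} gives
\[
\p\Bigl(\max_j(U_j+\beta_cq_j^px)>N^{-1/4}\Bigr)-\ngl\le\rho_N(\beta)\le\p\Bigl(\max_j(U_j+\beta_cq_j^px)>0\Bigr)+\ngl .
\]
Proposition \ref{fluct} now yields $(ii)$, and $(i)$ for bounded $x$. Part $(iii)$ follows from \eqref{smallb}, \eqref{mono} and $(ii)$ at $x=-x_*$, since $\Phi(-\kappa_jx_*)$ decays faster than any power of $N$. Finally, $(ii)$ and $(iii)$ give $(i)$ when $x\to-\infty$, and \eqref{mono} gives it when $x\to\infty$. \qed

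\subsection{Proof of Theorem \ref{main} and Its Corollaries}

We may pass to subsequences freely. Write $\bar S=\sum_rS_r$, $\rho_r=\rho_N(\beta_r,\mu_r)$, $\cM_r=\E\,S_r\otimes S_r$ and $\cM=\sum_r\cM_r$. As operators, $0\le\mathrm{Cov}\,\bar S\le\cM$. By \eqref{mom}, the Frobenius norms satisfy $\|\cM_r\|_F\le C\beta_r^2\lambda$.

\medskip\noindent{\bf Step 1: $v_N\to\infty$.} We must show that $d_{TV}\to1$. Suppose first that $\lambda\sum\beta_r^2\to\infty$. Let $S_r^\circ$ be the restriction of $S_r$ to entries with distinct indices. It is centered, and $|S_r^\circ|^2/(N\beta_r^2)\to1$ in $L^1$, uniformly in $r$. The variables $S_r^\circ\cdot S_{r'}^\circ$, $r<r'$, are centered and uncorrelated, with variance at most $C\lambda^2\beta_r^2\beta_{r'}^2$. So with probability tending to one,
\[
|\bar S|^2\ge\tfrac12N\sum\beta_r^2\gg N^{p/2}.
\]
Now $|T_k|^2=|W|^2+(1+o_\p(1))|\bar S|^2$ and $\mathrm{Var}|W|^2=O(N^p)$. Hence the norm distinguishes $T_k$ from $W$. If instead $\lambda\sum\beta_r^2$ is bounded, then $\|\mathrm{Cov}\,\bar S\|_F$ is bounded and $|\E\bar S|\to\infty$. The statistic $T\cdot\E\bar S$ then succeeds by Chebyshev's inequality.

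In Steps 2--4, assume that $v_N$ is bounded and that all $\beta_r\le\beta_*$.

\medskip\noindent{\bf Step 2: the Gaussian model.} Let $\bar L_G$ be the density of $\mathcal N(\E\bar S,\mathrm{Id}+\mathrm{Cov}\,\bar S)$ with respect to $\nu$. Let $c_i$ be the eigenvalues of $\mathrm{Cov}\,\bar S$, and let $e_i,W_i$ be the coordinates of $\E\bar S,W$ in an eigenbasis. We claim that
\begin{equation}\label{eig}
\max_ic_i\to0,\qquad\sum_i(e_i^2+c_i^2/2)=v_N+o(1).
\end{equation}
For three independent vectors drawn from the priors, the three overlaps multiplied by $\sqrt N$ converge, with all moments, to independent standard Gaussians. For odd $p$ this gives
\[
\|\cM\|_F^2=(2p-1)!!\Bigl(\lambda\sum\beta_r^2\Bigr)^2+o(1),\quad\mathrm{tr}\,\cM^3\to0,\quad
\|\cM-\mathrm{Cov}\,\bar S\|_F\le\sum|\E S_r|^2\to0 .
\]
For even $p$ it gives $|\E\bar S|^2\ge c\lambda(\sum\beta_r)^2$, so that $\lambda\sum\beta_r^2=O(\sqrt\lambda)$ and $\|\cM\|_F\to0$. This proves \eqref{eig}. Consequently,
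\[
\log\bar L_G(W)=\sum_i\bigl(e_iW_i+\tfrac12c_i(W_i^2-1)\bigr)-v_N/2+o_\p(1).
\]
The $i$th summand has characteristic function $(1-\mathrm itc_i)^{-1/2}\exp\bigl(-\frac{\mathrm itc_i}2-\frac{t^2e_i^2}{2(1-\mathrm itc_i)}\bigr)$. So if $v_N\to v$, then $\bar L_G(W)$ converges in law to $e^{\sqrt v\g-v/2}$. The limit has mean one, so $\bar L_G(W)$ is uniformly integrable.

\medskip\noindent{\bf Step 3: visible spikes.} Let $\mathcal J\subset\{r:\beta_r\ge\beta_0\}$ be such that $\sum_{\mathcal J}\rho_r$ is bounded. Note that $|\mathcal J|\le C/\lambda$. With $L_r$ the density of $W+S_r$, put
\[
\mathcal E=\{T:\log L_r(T)>N^{1/4}/2\text{ for some }r\in\mathcal J\}.
\]
Markov's inequality gives $\nu(\mathcal E)\to0$. By convexity,
\[
\log L_r(T_k)\ge\log L_r(W+S_r)+\E[S_r|W+S_r]\cdot(\bar S-S_r).
\]
The second moment of the last term is at most
\[
\E(S_r\cdot(\bar S-S_r))^2\le\|\cM_r\|_F\bigl(\|\cM\|_F+|\E(\bar S-S_r)|^2\bigr)\le C\lambda.
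\]
So this term exceeds $-N^{1/4}/2$ for all $r\in\mathcal J$, with probability $1-O(N^{-1/2})$. The events $\{\log L_r(W+S_r)>N^{1/4}\}$ are independent given $W$. Summing the errors in \eqref{indep}, we obtain
\begin{equation}\label{test}
\p(T_k\notin\mathcal E)\le\prod_{r\in\mathcal J}(1-\rho_r)+o(1).
\end{equation}
By \eqref{smallb}, $\sum_{\beta_r<\beta_0}\rho_r\to0$. If $\sum_r\rho_r\to\infty$, we can choose $\mathcal J$ so that $\sum_{\mathcal J}\rho_r$ is bounded but arbitrarily large. Then $d_{TV}\to1$ and $\Pi_N\to0$, as required.

\medskip\noindent{\bf Step 4: $\sum_r\rho_r$ bounded.} Let $\bar L$ be the density of $T_k$. Read \eqref{minor} as an inequality between measures, with an error of small total mass. It is preserved under convolution with any probability measure. Replacing the spikes one by one therefore gives
\[
\int(\Pi_N\bar L_G-\bar L)_+d\nu=o\Bigl(\sum_r(\rho_r+\beta_r^2\lambda)\Bigr)=o(1).
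\]
Take $\mathcal J=\{r:\beta_r\ge\beta_0\}$. By \eqref{test} and uniform integrability, $\int_{\mathcal E^c}(\bar L-\Pi_N\bar L_G)d\nu\le o(1)$. Hence $\bar L-\Pi_N\bar L_G\to0$ in $\nu$-probability. Both assertions follow, because $d_{TV}(W,T_k)=1-\int\min(1,\bar L)d\nu$.

\medskip\noindent{\bf Step 5: $v_N$ bounded and $\max_r\beta_r>\beta_*$.} Here $\Pi_N\to0$ by Theorem \ref{single}. Use \eqref{degrade} to reduce the largest SNR to $\beta_*$. The new $v_N$ is bounded and the new $\Pi_N$ still tends to zero. So the new distance tends to one, and the original distance is no smaller. Whenever $d_{TV}\to1$, we also have $\bar L\to0$ in $\nu$-probability. \qed

\begin{proof}[\bf Proof of Corollaries \ref{criterion} and \ref{equal}]
By \eqref{formula}, the distance tends to $0$ exactly when $v_N-\log\Pi_N\to0$, and to $1$ exactly when $v_N-\log\Pi_N\to\infty$. We may assume that $v_N$ is bounded. Then the spikes with $x_r<-x_*$ contribute $o(1)$ to $\log\Pi_N$. For fixed $K$ and $-x_*\le x_r\le K$, Theorem \ref{single} and $0<\rho<1$ show that $-\log(1-\rho_r)$ and $-\log\Phi(-\kappa(\mu_r)x_r)$ are uniformly comparable. If $x_r\to\infty$, both diverge. This proves Corollary \ref{criterion}.

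Next, $|\E S|^2=\beta^2N\E R(u,u')^p$. Expand this according to the partition of the $p$ indices into equal values. Every term is nonnegative. If some term is nonzero, the largest number of blocks in such a term is $1+(p-d)/2$, and $|\E S|^2\asymp\beta^2k_*^{-2}$. Since $\lambda\le1/k_*$, with equality when $d=p$, we get $v_N\asymp(k/k_*)^2$ in all cases. Corollary \ref{equal} follows from the two theorems. For $(iii)$, use $H_N=-k\log\Phi(\kappa(\mu)y\sqrt{\log k})$.
\end{proof}

\section{Localization of the Overlap}\label{sec5}

\subsection{Interpolation and Stability}

A \emph{model} is a pair $(\cC,\cA)$. Here $\cC(\s,\s')$ is a function of $(R,m,m')$ that is a positive semi-definite kernel for each $u$, and $\cA(\s)$ is a function of $m$. In all our models these functions are bounded and Lipschitz uniformly in $N$, and the kernels have finite rank. Given $u$, let $h$ be a centered Gaussian process with covariance $\cC$, and set
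\[
Z=\int\exp\Bigl(\sqrt Nh(\s)-\tfrac N2\cC(\s,\s)+N\cA(\s)\Bigr)\mu^{\otimes N}(d\s),\qquad F=F_0=\frac1N\E\log Z .
\]
Let $\la\cdot\ra$ be the Gibbs average over independent replicas $\s^1,\s^2$, let $R_{12}=R(\s^1,\s^2)$, and let $Z[J]$ be the integral restricted to $m\in J$. For moderate deviations we also need
\[
F_\alpha=\frac1{\alpha N}\log\E Z^\alpha,\qquad\E_\alpha[\,\cdot\,]=\frac{\E[Z^\alpha\,\cdot\,]}{\E Z^\alpha}.
\]
Throughout, $\alpha=a/\sqrt N$ with $a\in\{0\}\cup[1,\log N]$. Along an affine path of models, Gaussian integration by parts gives
\begin{equation}\label{deriv}
\frac{d}{ds}F_\alpha=\E_\alpha\Bigl\la\dot\cA(\s^1)-\frac{1-\alpha}2\,\dot\cC(\s^1,\s^2)\Bigr\ra .
\end{equation}
In particular, changing one coordinate of $u$ changes $\E[\log Z|u]$ by $O(1)$. Gaussian concentration and the bounded differences inequality give
\begin{equation}\label{conc}
\p(|\log Z-NF|\ge y\sqrt N)\le4e^{-cy^2}.
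\end{equation}
Hence $0\le F_\alpha-F\le C\alpha$, and $Z^\alpha/\E Z^\alpha$ has $L^2$ norm at most $e^{C\log^2N}$. It follows that negligible probabilities remain negligible under $\E_\alpha$. It also follows that if two coupled models satisfy $\log Z\le\log Z'+Ny$ w.o.p., with $y$ bounded, then $F_\alpha\le F_\alpha'+y+\ngl$.

Write $K_{b,t}(y)=b\xi(y)+ty$. For $K=K_{b,t}+c$ with $b,t,c\ge0$, the \emph{planted model} $K$ is $(K(R),K(m))$. The constant $c$ adds $c/2$ to $F$ and does not affect the Gibbs measure. That measure is the posterior of $u$ given $W+S$, with $\beta^2=b$, and $tu+B(t)$, where $B$ is a Brownian motion in $\mathbb R^N$. For $c=0$, $Z$ is the likelihood ratio of these data, so $\p(Z<y)\le y$. Bayes' rule gives the Nishimori identity: $m$ and $R_{12}$ have the same law under $\E_\alpha\la\cdot\ra$.

For odd $p$, $K_{b,t}\le0$ on the negative axis. So for $\ep>0$, \eqref{hoef} gives, in every planted model,
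\begin{equation}\label{pos}
\E\la\one\{m\le-\ep\}\ra\le\inf_{y>0}\bigl(y+y^{-1}\p(R(u,u')\le-\ep)\bigr)\le3e^{-N\ep^2/(4M^4)}.
\end{equation}
The next lemma transfers such bounds to models that are not planted. Say that $(\cC,\cA)$ is \emph{$\omega$-close} to $K$ if
\[
|\cC-K(R)|\le\omega,\qquad\cA\le K(m)+\omega,\qquad F(\cC,\cA)\ge F(K)-\omega .
\]

\begin{lemma}\label{stab}
Given $\ep,c_1>0$, there are $\omega,c>0$ such that the following holds for large $N$. If $\E\la\one\{\mathrm{dist}(m,J)<\ep\}\ra\le e^{-c_1N}$ in a planted model $K$, then every model $\omega$-close to $K$ satisfies
\[
\E\la\one\{m\in J\}+\one\{R_{12}\in J\}\ra\le e^{-cN}.
\]
\end{lemma}

\begin{proof}
Let $V$ be $\mathrm{dist}(R(\s^1,u),J)$ or $\mathrm{dist}(R_{12},J)$, and consider the two-replica integral $Z^{(2)}=Z^2\la e^{-NV}\ra$. For $K$, the Nishimori identity and Jensen's inequality give $\E\log Z^{(2)}\le2NF(K)-c_2N$, with $c_2=c_2(\ep,c_1)>0$. By \eqref{deriv} on the space of pairs, passing to a close model raises $\E\log Z^{(2)}$ by at most $5\omega N$. So in that model $\E\log\la e^{-NV}\ra\le-(c_2-7\omega)N$. Take $\omega=c_2/14$ and apply \eqref{conc}, which also holds for $Z^{(2)}$.
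\end{proof}

\subsection{The Leading Order}

Let $\vp_{b,t}(q)=\psi(t+b\xi'(q))-b\theta(q)/2$ for $q\ge0$. The limit in the next lemma is known \cite{LMLKZ,CMX}. We give a proof because we need the exponential bound, including for odd $p$.

\begin{lemma}\label{RS}
Fix $0<b\le\beta_*^2$ and $t\ge0$. Then $F(K_{b,t})\to\max\vp_{b,t}$. Let $J$ be a closed set that avoids the maximizers, and also their negatives if $t=0$ and we are in the symmetric case. Then $\E\la\one\{m\in J\}\ra\le e^{-cN}$ for large $N$.
\end{lemma}

\begin{proof}
For $|q|\le M^2$, consider also the model $(K_{b,t}(R),K_{b,t}(m)-\Lambda|m-q|)$. By equicontinuity, it suffices to work along a subsequence on which the two free energies converge locally uniformly, to $f(b,t)$ and $f^q(b,t)\le f(b,t)$. Call $q$ \emph{dominant} if equality holds. By \eqref{conc}, a point that is not dominant has a neighborhood of exponentially small expected Gibbs mass. By compactness, dominant points exist, and it suffices to identify $f$ and locate them.

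For $q\ge0$ and $0<\eta\le b$, the planted models
\[
K_s=K_{b,t}+\eta\theta(q)-(1-s)\eta\Delta_q,\qquad 0\le s\le1,
\]
join $K_{b-\eta,t+\eta\xi'(q)}$ to $K_{b,t}+\eta\theta(q)$. Along this path $\dot F=\frac\eta2\E\la\Delta_q(R_{12})\ra\ge-o(1)$, using \eqref{pos} if $p$ is odd. Taking $\eta=b$ gives $f\ge\max\vp_{b,t}$. Along the penalized path $(K_s(R),K_s(m)-s\Lambda|m-q|)$ we have $\dot\cA\le0$, so
\begin{equation}\label{pen}
\dot F\le-\tfrac\eta2\E\la\Delta_q(R_{12})\ra .
\end{equation}

\noindent{\bf Even $p$.} Taking $\eta=b$ gives $f^q\le\vp_{b,t}(q)$ for $q\ge0$. For $q<0$, use the covariance path for $|q|$ together with $\cA_s=(t+b\xi'(q))m+s(b\Delta_q(m)-\Lambda|m-q|)$. This gives
\[
f^q+\tfrac b2\theta(q)\le\E\log\int e^{a'(\tau'a+B(\tau))-\tau a'^2/2}\mu(da'),\qquad\tau=t+b\xi'(|q|),\quad\tau'=t-b\xi'(|q|).
\]
The right side is strictly convex in $\tau'$. It equals $\psi(\tau)$ at $\tau'=\tau$. At $\tau'=-\tau$ it equals $\psi(\tau)$ minus the relative entropy of $y_\tau$ with respect to $-y_\tau$. So $f^q\le\vp_{b,t}(|q|)$, strictly unless $t=0$ and $\mu$ is symmetric. Both assertions follow.

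\noindent{\bf Odd $p$.} By \eqref{pos}, a dominant $q$ is nonnegative. For such $q$, the penalized path is $(C\eta+o(1))$-close to $K_s$. Fix $\ep>0$. If $\eta$ is small, uniformly for bounded $(b,t)$, then Lemma \ref{stab} and \eqref{pos} make $R_{12}\le-\ep$ exponentially unlikely along it. By \eqref{pen},
\begin{equation}\label{step}
f(b,t)\le f(b-\eta,t+\eta\xi'(q))-\tfrac\eta2\theta(q)+\eta\ep^p .
\end{equation}
Take $b/\eta$ to be an integer and iterate, choosing a dominant point each time. Since $f(0,\cdot)=\psi$ is convex, we obtain $f\le\max\vp_{b,t}+b\ep^p$. Thus $f=\max\vp_{b,t}$. Insert this formula in \eqref{step} and use convexity again:
\[
f\le(1-\eta/b)f+(\eta/b)\vp_{b,t}(q)+\eta\ep^p.
\]
So $\vp_{b,t}(q)\ge f-b\ep^p$ for every $\ep$, and $q$ is a maximizer.
\end{proof}

Our basic interpolation path is
\[
K^j_s(y)=t_jy+sb\Delta_{q_j}(y)=K_{sb,(1-s)t_j}(y)+sb\theta(q_j),\qquad t_j=b\xi'(q_j).
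\]
By convexity of $\psi$,
\begin{equation}\label{cvx}
\vp_{sb,(1-s)t_j}(q)-\vp_{sb,(1-s)t_j}(q_j)\le s\bigl(\vp_b(q)-\vp_b(q_j)\bigr).
\end{equation}
The inequality is strict for $0<s<1$ and $q\ne q_j$. The difference between its sides is concave in $s$, so it is at least $c(1-s)$ if $s\ge1/2$ and $q\le M^2$ stays away from $q_j$. For $b=b_c$ and $0<s<1$, Lemma \ref{RS} shows that $\E\la|m-q_j|\ra\to0$ in the model $K^j_s$. By Jensen's inequality and equicontinuity, for $b=b_c$ and uniformly in $s\in[0,1]$,
\begin{equation}\label{dom}
F\bigl(K^j_s(R),K^j_s(m)-\Lambda|m-q_j|\bigr)=F(K^j_s)+o(1).
\end{equation}

\subsection{A Sharp Upper Bound}

\begin{lemma}\label{sharp}
There is $\delta_0\in(0,q_1/4)$ with the following property. Suppose that $t,\delta'\ge0$ and $|b-b_c|+t+\mathrm{dist}(q,Q)+\delta'\le\delta_0$. Let $I=[q-\delta',q+\delta']$, $w=-\Lambda\,\mathrm{dist}(m,I)$ and $K=K_{b,t}+b\theta(q)$. For every $\ep>0$ and large $N$, uniformly in these parameters,
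\[
F_\alpha(K(R),K(m)+w)\le F_\alpha(K_{0,t+b\xi'(q)})+\max_I\vp_{b,t}-\vp_{b,t}(q)+N^\ep\Bigl(\frac{\delta'}{\sqrt N}+\frac1N\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\bar m$ be the point of $I$ nearest to $m$. Put $r=\sqrt{\bar m\bar m'}$ and $\tau(y)=t+b\xi'(y)$, and define
\[
\cC_s=\tau(r)R+sb\Delta_r(R),\qquad
\cA_s=\tau(\bar m)m+s\bigl(b\Delta_{\bar m}(m)+w\bigr)-\tfrac b2\bigl(\theta(\bar m)-\theta(q)\bigr).
\]
Powers of $r$ are rank-one kernels. Hence $\cC_s=sb\xi(R)+tR+(1-s)b\xi'(r)R+sb\theta(r)$ is positive semi-definite. We have $\dot\cA\le0$, and $\dot\cC\ge0$ unless $p$ is odd and $R<-q_1/2$. By \eqref{dom}, the model is $(C\delta_0+o(1))$-close to $K^j_s$ with $b=b_c$, where $q_j$ is nearest to $q$. For small $\delta_0$, Lemma \ref{stab} and \eqref{pos} make the exception negligible. So $F_\alpha(\cC_1,\cA_1)\le F_\alpha(\cC_0,\cA_0)+\ngl$.

At $s=1$, the exponent is that of $(K_{b,t}(R),K_{b,t}(m)+w)$ plus $\sqrt{Nb\theta(\bar m)}\,\g+Nb\theta(q)/2$. It differs from that of $(K(R),K(m)+w)$ by at most $C\delta'\sqrt N|\g|$.

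At $s=0$, realize the Gaussian part as $\s\cdot(\sqrt t\,z+\sqrt{b\xi'(\bar m)}\,z')$, with independent standard Gaussian vectors $z,z'$. For $y\in I$, let
\[
\ell_i(y)=\log\int\exp\Bigl(a'\bigl(\tau(y)u_i+\sqrt t\,z_i+\sqrt{b\xi'(y)}\,z_i'\bigr)-\tfrac12\tau(y)a'^2\Bigr)\mu(da').
\]
Round $\bar m$ to a grid of mesh $1/N$ in $I$, and on each cell extend the integral to all $\s$. W.o.p.,
\[
\log Z\le\max_{y\text{ in the grid}}\Bigl(\sum_i\ell_i(y)-\tfrac{Nb}2(\theta(y)-\theta(q))\Bigr)+C\log N .
\]
The variables $\ell_i(y)-\ell_i(q)$ are i.i.d., have mean $\psi(\tau(y))-\psi(\tau(q))$, and are bounded by $C\delta'(1+|z_i'|)$. So w.o.p.\ their sum is within $\delta'N^{(1+\ep)/2}$ of its mean at every grid point. Finally, $\sum_i\ell_i(q)$ is the log-partition function of $K_{0,\tau(q)}$.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

Let $\mathcal I$ be the union of the $I_j$, together with the $-I_j$ in the symmetric case.

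\begin{lemma}\label{windows}
Let $|b-b_c|+t\le N^{-2/5}$ and $\ep>0$. In the model $K_{b,t}$, w.o.p.,
\[
Z[\mathcal I^c]\le\tfrac12e^{N^{1/4}},\qquad\log Z[I_j]\le N\max_{I_j}\vp_{b,t}+N^{1/2+\ep}.
\]
In the symmetric case, the second bound also holds for $\log Z[-I_j]+2Nt\ep_0$.
\end{lemma}

\begin{proof}
We may assume $\ep<1/4$. By \eqref{hoef} and the Cauchy-Schwarz inequality, $\E Z[[-\ep_0,\ep_0]]\le Ce^{CNt^2}\le Ce^{CN^{1/5}}$. So this part is w.o.p.\ at most $\frac14e^{N^{1/4}}$.

Next consider the $m$ with $|m|\ge\ep_0$ at distance at least $\delta_0/2$ from $Q$, and from $-Q$ in the symmetric case. This set has exponentially small Gibbs mass, by Lemma \ref{RS} at $(b_c,0)$ and Lemma \ref{stab}. Since $F\to0$, it contributes at most $1$ w.o.p.

For $\mathrm{dist}(q,Q)\le\delta_0/2$, Lemma \ref{sharp} with $\alpha=0$ and $\delta'=1/N$, followed by \eqref{conc}, gives w.o.p.
\[
\log Z[[q-1/N,q+1/N]]\le N\vp_{b,t}(q)+\tfrac12N^{1/2+\ep}.
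\]
Sum over $O(N)$ such intervals. This bounds $Z[I_j]$, and by \eqref{gap} the intervals needed to cover the rest contribute at most $1$. In the symmetric case, the change of variable $\s\mapsto-\s$ shows that $e^{2Nt\ep_0}Z[-J]$ is stochastically dominated by $Z[J]$ for $J\subset[\ep_0,\infty)$. This covers the remaining negative overlaps.
\end{proof}

At $t=0$ we have $Z=L(W+S)$ and $Z[I_j]\le\cZ_j\le Z$. In the symmetric case also $Z[-I_j]=Z[I_j]$. Proposition \ref{local} follows. \qed

\section{Fluctuations in the Critical Window}\label{sec6}

Let $b=\beta^2$ with $|x|\le x_*$, and put $\eta=N^{-(1-\gamma)/2}$ and $s_*=1-\eta$. Note that
\[
N^{-1/2}\log N\ll\eta\le\delta^2,\qquad\eta\delta=N^{-(1+\gamma)/2}.
\]
The \emph{$j$th interpolating system} is the planted model $K^j_s$ for $s<s_*$, and the penalized model $(K^j_s(R),K^j_s(m)+w_j)$ for $s\ge s_*$. The side information selects the overlap $q_j$ up to time $s_*$, and the penalty does so afterwards.

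\subsection{Overlap Concentration along the Path}

\begin{lemma}\label{path}
At $s=s_*$, inserting the penalty changes $\log Z$ by a negligible amount w.o.p. For each $s\ge s_*$, w.o.p.\ $\la\one\{|m-q_j|>2\delta\}\ra\le e^{-N\delta/2}$. Moreover, in the $j$th system,
\begin{equation}\label{key}
\int_0^1\E_\alpha\bigl\la|\Delta_{q_j}(m)|+|\Delta_{q_j}(R_{12})|\bigr\ra\,ds\le CN^{-(1+\gamma)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $q=q_j$, $\Delta=\Delta_q$ and $K_s=K_s^j$. We use Lemmas \ref{sharp} and \ref{windows} with $\ep=\gamma/4$.

\medskip\noindent{\bf Step 1: the interval $[0,s_*]$.} By the Nishimori identity and \eqref{pos},
\begin{equation}\label{up}
\frac d{ds}F_\alpha(K_s)=\frac{(1+\alpha)b}2\E_\alpha\la\Delta(R_{12})\ra\ge\frac b4\E_\alpha\bigl\la|\Delta(m)|+|\Delta(R_{12})|\bigr\ra-\ngl .
\end{equation}
Let $\hat\vp=\vp_{s_*b,\eta t_j}$, so that $\hat\vp(q)=\vp_b(q)+\eta b\theta(q)/2\ge c\eta$. By \eqref{up} and \eqref{conc}, the model $K_{s_*b,\eta t_j}$ satisfies $\log Z\ge N\hat\vp(q)-N^{1/2+\ep}$ w.o.p. By \eqref{cvx} and the remark following it,
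\[
\max_{I_j}\hat\vp\le\hat\vp(q)+C\delta|b-b_c|,\qquad\max_{I_l}\hat\vp\le\hat\vp(q)-c\eta\quad(l\ne j).
\]
Here we used that $\vp_{b_c}\le0=\vp_{b_c}(q)$ and that $\vp_b-\vp_{b_c}$ is $C|b-b_c|$-Lipschitz on $[\ep_0,M^2]$. Lemma \ref{windows} now gives $\la\one\{m\notin I_j\}\ra\le e^{-cN\eta}$ w.o.p., which is the first assertion. Combining it with Lemma \ref{sharp} for $I=I_j$, we get
\begin{equation}\label{flat}
F_\alpha(K_{s_*})\le F_\alpha(K_0)+\eta\delta .
\end{equation}
With \eqref{up}, this bounds the integral in \eqref{key} over $[0,s_*]$.

\medskip\noindent{\bf Step 2: the overlap $m$ on $[s_*,1]$.} Free energies are Lipschitz in $s$. So Step 1 gives
\begin{equation}\label{rough}
F_\alpha(K_s)=\psi(t_j)+O(\eta)\ \ (0\le s\le1),\qquad F_\alpha(K_s(R),K_s(m)+w_j)=\psi(t_j)+O(\eta)\ \ (s\ge s_*).
\end{equation}
Fix $s\ge s_*$. By \eqref{conc}, the ratio of the two partition functions is w.o.p.\ at most $e^{CN\eta}$. Since $w_j\le-\delta$ when $|m-q|>2\delta$, the second assertion follows. In particular $\E_\alpha\la|m-q|\ra\le3\delta$. For odd $p$, Lemma \ref{stab} and \eqref{pos} show that the negative part of $\Delta(R_{12})$ has negligible mean. It remains to prove
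\begin{equation}\label{last}
\E_\alpha\la\Delta(R_{12})\ra\le C\delta .
\end{equation}

\noindent{\bf Step 3: the overlap $R_{12}$ on $[s_*,1]$.} The Nishimori identity is not available for the penalized model. We use instead that the $p$-spin noise contains a linear random field when $m\ne0$. Let
\[
\tilde\Delta=\xi(R)-\xi'(q)(mm'/q^2)^{p-1}R+\theta(q),\qquad
\Psi(y)=F_\alpha\bigl(K_s(R)-yb\tilde\Delta,\ K_{s-y}(m)+w_j\bigr),
\]
for $0\le y\le\delta$. Note that $|\tilde\Delta-\Delta(R)|\le C(|m-q|+|m'-q|)$.

Since $R(u,u)\le M^2$, the kernel $R-mm'/M^2$ is positive semi-definite. By the Schur product theorem, so are
\[
D_1=R^p-(mm'/M^2)^{p-1}R,\qquad D_2=(mm')^{p-1}R,\qquad D_3=1 .
\]
The covariance in $\Psi(y)$ equals $(1-s)t_jR+\sum_ic_i(y)D_i$, where
\[
c_1=(s-y)b,\qquad c_2=(s-y)bM^{2-2p}+yt_jq^{2-2p},\qquad c_3=(s-y)b\theta(q)
\]
are bounded away from zero. So the exponent has the form $\sqrt N\sum_i\sqrt{c_i(y)}\,h_i(\s)$ plus a term affine in $y$, with independent $h_i$ of covariance $D_i$. Differentiate twice and drop the two nonnegative variance terms:
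\[
\Psi''(y)\ge N^{-1/2}\sum_i(\sqrt{c_i})''\,\E_\alpha\la h_i\ra\ge-C,
\]
because $\E_\alpha\la h_i\ra=O(\sqrt N)$ by Gaussian integration by parts.

Next, \eqref{deriv} and the bound on $\tilde\Delta-\Delta(R)$ give
\[
\Psi(y)\le F_\alpha\bigl(K_{s-y}(R),\ K_{s-y}(m)+w_j+Cy|m-q|\bigr)\le F_\alpha(K_{s-y})+Cy\delta .
\]
By \eqref{rough} and $\eta\le\delta^2$, we get $\Psi(\delta)\le\Psi(0)+C\delta^2$. Since $\Psi''\ge-C$, this forces $\Psi'(0)\le C\delta$. But $\Psi'(0)=b\E_\alpha\la\frac{1-\alpha}2\tilde\Delta(\s^1,\s^2)-\Delta(m)\ra$. Together with Step 2, this proves \eqref{last}.
\end{proof}

\subsection{Proof of Proposition \ref{fluct}}

\noindent{\bf Step 1: the central limit theorem.} Let $B$ and $B'$ be independent Brownian motions in $\mathbb R^N$ and $\mathbb R$. Couple the $n$ systems by using the same $u$ and
\[
h_j(\s)=N^{-1/2}\bigl(\sqrt s\,W\cdot S(\s)+\s\cdot B((1-s)t_j)\bigr)+B'(sb\theta(q_j)).
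\]
For $j\le l$, the covariance of $h_j(\s)$ and $h_l(\s')$ is $K_s^j(R)$. Let $Z_j(s)$ be the partition function of the $j$th system, and set $Y_j(s)=N^{-1/2}(\log Z_j(s)-N\psi(t_j))$. For $z\in\mathbb C^n$ and $s\ne s_*$, Gaussian integration by parts gives
\begin{equation}\label{joint}
\frac d{ds}\E e^{\sum z_jY_j}=b\,\E\Bigl[e^{\sum z_jY_j}\Bigl(\sqrt N\sum_jz_j\bigl\la\Delta_{q_j}(m)-\tfrac12\Delta_{q_j}(R_{12})\bigr\ra_{jj}
+\frac12\sum_{j,l}z_jz_l\bigl\la\Delta_{q_{\min(j,l)}}(R_{12})\bigr\ra_{jl}\Bigr)\Bigr].
\end{equation}
Under $\la\cdot\ra_{jl}$, the replicas $\s^1$ and $\s^2$ are drawn independently from systems $j$ and $l$.

Let $j\le l$ and $s<s_*$. Condition on the tensor observation and on the path $(tu+B(t))_{t\le(1-s)t_l}$. These determine both Gibbs measures. Given them, $u$ and $\s^2$ have the same law and are independent of $\s^1$. So $R_{12}$ has the same averaged law as $m$ in system $j$. For $s\ge s_*$, we bound the second sum in \eqref{joint} by a constant.

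For fixed imaginary $z$, Lemma \ref{path} now shows that the characteristic functions of $Y(0)$ and $Y(1)$ differ by $o(1)$. The vector $Y(0)$ is a normalized sum of $N$ independent centered copies of $(\ell(t_j))_j$. At the other end, $\vp_{b_c}'(q_j)=0$ gives $2\psi'(b_c\xi'(q_j))=q_j$, and hence $\partial_b\vp_b(q_j)=q_j^p/2$ at $b_c$. Therefore
\begin{equation}\label{end}
Y_j(1)=\frac{\log\cZ_j}{\sqrt N}-\sqrt N\vp_b(q_j)+B'(b\theta(q_j))=U_j+B'(b\theta(q_j))+O(N^{-1/3}),
\end{equation}
with a deterministic error and with $B'$ independent of $U$. Dividing characteristic functions shows that $U$ converges to a centered Gaussian vector with covariance $\Sigma$. In particular, $\Sigma$ is positive semi-definite.

\medskip\noindent{\bf Step 2: an independent Gaussian component.} The kernel $R^p-(mm'/M^2)^p$ is positive semi-definite. So, given $u$, we may realize $W\cdot S(\s)$ as $\beta\sqrt N\,(h^\perp(\s)+(m/M)^p\g)$, with $\g$ independent of $(u,h^\perp)$. Define $U_j^*$ by replacing $(m/M)^p\g$ with $(q_j/M)^p\g$ in the exponent of $\cZ_j$. Then
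\begin{equation}\label{split}
U_j^*=U_j^\perp+\beta(q_j/M)^p\g,
\end{equation}
where the vector $U^\perp$ is independent of $\g$. By the second assertion of Lemma \ref{path}, $|U_j^*-U_j|\le\sqrt\delta$ w.o.p. By \eqref{conc} and tightness, $U_j$ and $U_j^*$ are uniformly sub-Gaussian with bounded means. Passing to the limit in \eqref{split}, we see that $\zeta$ has an independent Gaussian component along a vector with positive entries. This gives $\Sigma_{jj}>0$ and $0<\rho<1$.

\medskip\noindent{\bf Step 3: moderate deviations.} Fix $j$ and write $v=\Sigma_{jj}$. Step 1 covers $y\le v$, so let $a=y/v\in[1,\log N]$ and $z=a+\mathrm it$. For $|t|\le\log N$, \eqref{joint} with one nonzero coordinate gives
\[
\Bigl|\frac d{ds}\E e^{zY_j}\Bigr|\le C\sqrt N\log N\ \E e^{aY_j}\ \E_\alpha\bigl\la|\Delta_{q_j}(m)|+|\Delta_{q_j}(R_{12})|\bigr\ra .
\]
Use \eqref{key} first with $t=0$, to get $\E e^{aY_j(s)}\le2\E e^{aY_j(0)}$, and then with general $t$. We obtain
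\[
\E e^{zY_j(1)}=\E e^{zY_j(0)}+O(N^{-c})\,\E e^{aY_j(0)}.
\]
Since $\ell(t_j)$ is sub-Gaussian, Taylor expansion gives $\E e^{zY_j(0)}=\exp(z^2(v+b\theta(q_j))/2+O(N^{-1/3}))$. By \eqref{end} and Step 2,
\[
\bigl|\E e^{zU_j^*}-e^{vz^2/2}\bigr|\le CN^{-c}e^{va^2/2+Ct^2}\qquad(|t|\le\log N).
\]
By \eqref{split}, the left side is also at most $Ce^{va^2/2-ct^2}$ for every real $t$. Insert these bounds in the inversion formula
\[
\p(U_j^*>y)=\frac1{2\pi}\int_{\mathbb R}\E e^{z(U_j^*-y)}\,\frac{dt}z .
\]
Use the first for $|t|\le c'\sqrt{\log N}$, with $c'$ small, and the second elsewhere. Since $va^2/2-ay=-y^2/(2v)$,
\[
\p(U_j^*>y)=\Phi(-y/\sqrt v)+O\bigl(N^{-c}e^{-y^2/(2v)}\bigr)=(1+o(1))\,\Phi(-y/\sqrt v).
\]
The same computation, with the same $a$, applies at $y\pm\sqrt\delta$. This shift changes $\Phi(-y/\sqrt v)$ by a factor $1+o(1)$, and negligible terms are $o(\Phi(-y/\sqrt v))$. So the estimate holds for $U_j$ as well. \qed

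\end{document}
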